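\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Condensation-Driven Aggregation with a Product Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study aggregating particles that grow by condensation at a velocity equal to $\alpha$ times their size times their collision rate. The model was solved earlier for a constant kernel, and we treat $K=2(xy)^{\lambda/2}$ for all $\lambda\neq0$. For every $\lambda<0$ and $\alpha>0$ we prove that there is exactly one scaling solution $t^{-\beta}\phi(x/t^z)$ of finite mass, up to the unit of size. Its exponents are $\beta=(1+q)z$ and $z=1/(q-\lambda)$, where the order $q$ of the conserved moment is a nonlinear eigenvalue. It lies between $1/(1+2\alpha)$ and the root of $2^{q-1}=1-\alpha q$, and it tends to these values as $\lambda\to0$ and $\lambda\to-\infty$. For $\alpha\ge4$ and every $\lambda<0$, the scaling solution attracts all finite-mass data with a positive smallest size. For $\lambda>0$, all moments of order above $\lambda/2$ diverge immediately.
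\end{abstract}

\maketitle

\section{Introduction}

Aerosols, colloids and polymers coarsen because their constituents meet and stick together \cite{friedlander}. When spatial correlations can be ignored, the concentration $c(x,t)$ of particles of size $x$ obeys the Smoluchowski equation $\partial_tc=Q[c]$, where \cite{smol}
\begin{equation}
Q[c]=\frac12\int_0^xK(y,x-y)c(y)c(x-y)\,dy-c(x)\int_0^\infty K(x,y)c(y)\,dy .
\end{equation}
For a kernel of homogeneity $\lambda<1$ one expects dynamic scaling,
\begin{equation}\label{ansatz}
c(x,t)\sim t^{-\beta}\phi(x/t^z),
\end{equation}
and conservation of mass then forces $\beta=2z$ and $z=1/(1-\lambda)$ \cite{vde}. This has been proved for the constant kernel \cite{mp} and for its small bounded perturbations \cite{ct}. Scaling solutions exist for many other kernels \cite{fl05,emr}, and Lauren\c{c}ot showed that they are unique for $K=2(xy)^{-a}$, $a>0$ \cite{laurencot}.

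Particles immersed in a vapor also grow between collisions, so that mass is no longer conserved. Krapivsky and Redner \cite{kr} and Cueille and Sire \cite{cs} studied prescribed growth laws $\dot x\propto x^b$ by exact solutions and scaling arguments. Hassan and Hassan \cite{hh08} instead tied the growth velocity to the collision time. For $K=2$ they solved their model exactly and obtained Eq.~(\ref{ansatz}) with $\phi=e^{-\xi}$, $z=1+2\alpha$ and $\beta=(1+q)z$, where $q=1/(1+2\alpha)$ is the order of a conserved moment. They later identified $q$ with a fractal dimension \cite{hh09}. Both papers end by posing the case of the product kernel, and the second asks how condensation changes the onset of gelation.

We take up these questions here. As far as we know, nothing has been proved for this model when $\lambda\ne0$. For a constant kernel, condensation is a uniform dilation and can be scaled away. For $\lambda\neq0$ it cannot, and no conservation law is known in advance, so the exponents must be found together with the scaling function. Our arguments do not require $\lambda$ to be small.

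Section II defines the model and states the results, and Sec.~III reduces the equation by a change of clock. Section IV treats $\lambda>0$. For $\lambda<0$, Sec.~V constructs the scaling solution and proves that it is unique, and Sec.~VI proves convergence to it. Section VII discusses the results and what remains open.

\section{Model}

The generalized Smoluchowski equation of Ref.~\cite{hh08} is
\begin{equation}\label{gs}
\partial_tc+\partial_x(vc)=Q[c],\qquad v(x,t)=\alpha x\int_0^\infty K(x,y)c(y,t)\,dy,
\end{equation}
with $\alpha>0$. We take $K(x,y)=2(xy)^{\lambda/2}$. We allow $c$ to be a measure, so that monodisperse data are included, and write $\la c,f\ra=\int f\,dc$ and $M_r=\la c,x^r\ra$. The number is $N=M_0$, the mass is $L=M_1$ and the mean size is $s=L/N$. We also put $m=M_{\lambda/2}$.

A \emph{solution} is a family of nonzero, nonnegative measures on $(0,\infty)$ which satisfies Eq.~(\ref{gs}) against compactly supported $C^1$ functions, and for which $(1+x^{\lambda/2})c$ is finite and weakly continuous in time. Thus the number and the collision rate vary continuously. A \emph{scaling solution} is a solution on $t>0$ of the exact form (\ref{ansatz}), with $z>0$ and finite mass.

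Let $q_\infty\in(0,1)$ be the root of $2^{q-1}=1-\alpha q$. We prove three results.

\textbf{Result 1.} \emph{Let $\lambda>0$ and $\alpha>0$. Every solution has $\int_{t_1}^{t_2}M_r\,dt=\infty$ for all $r>\lambda/2$ and all $t_1<t_2$.}

\textbf{Result 2.} \emph{Let $\lambda<0$ and $\alpha>0$. A scaling solution exists, and it is unique up to the symmetry $\phi(\xi)\to\mu^{1+\lambda}\phi(\mu\xi)$, $\mu>0$. The function $\phi$ vanishes below a positive threshold and has finite moments of all orders. The exponents are}
\begin{equation}\label{exps}
\beta=(1+q)z,\qquad z=\frac1{q-\lambda},\qquad \frac1{1+2\alpha}<q<q_\infty .
\end{equation}
\emph{Moreover $q\le1/(1+2\alpha+\alpha\lambda)$ for $-2<\lambda<0$, and $q\to q_\infty$ as $\lambda\to-\infty$.}

\textbf{Result 3.} \emph{Let $\lambda<0$, and let the initial data have finite mass and a smallest size $x_0>0$. For every $\alpha>0$ there is a unique global solution, and for some constant $C$}
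\begin{equation}\label{window}
C^{-1}s^{-q_\infty}\le N\le Cs^{-1/(1+2\alpha)} .
\end{equation}
\emph{If $\alpha\ge4$, then for one of the scaling functions $\phi$ of Result 2,}
\begin{equation}\label{conv}
\lim_{t\to\infty}t^{qz}\int f(x/t^z)\,c(x,t)\,dx=\int f(\xi)\phi(\xi)\,d\xi
\end{equation}
\emph{for every continuous $f$ that is bounded by a multiple of $1+\xi$.}

\section{Analytical Model}

Let $g=x^{\lambda/2}c/m$ be the size distribution of the colliding particles, and let $Y,Y'$ be independent samples from it. We introduce a clock $u$ by $du=2m\,dt$. Equation (\ref{gs}) becomes
\begin{equation}\label{weak}
\frac{d}{du}\la c,f\ra=\alpha\la c,x^{1+\lambda/2}f'\ra+\frac m2\,\E\big[f(Y+Y')-f(Y)-f(Y')\big].
\end{equation}
By truncation this holds whenever $f$ and $xf'$ are bounded, and also for growing $f$ when the moments that appear are integrable in time. If $f$ depends on $u$, one adds $\la c,\partial_uf\ra$.

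We shall often compare two gain terms. For probability measures $g_1,g_2$ and numbers $m_1,m_2$, expanding both sides gives
\begin{equation}\label{diff}
\tfrac12\la m_1\,g_1*g_1-m_2\,g_2*g_2,F\ra=\la m_1g_1-m_2g_2,\widetilde F\ra .
\end{equation}
Here
\begin{equation}
\widetilde F(x)=\tfrac12\E\big[F(x+Y_1)+F(x+Y_2)-F(Y_1+Y_2)\big],
\end{equation}
and $Y_1,Y_2$ are independent with laws $g_1,g_2$.

In the rest of this section $\lambda=-2a<0$, and we set $\kappa=a\alpha$. Between collisions $x^a$ grows at the constant speed $\kappa$. If $f$ is a nonnegative, nonincreasing function of $x^a-\kappa u$, then Eq.~(\ref{weak}) shows that $\la c,f\ra$ does not increase. Hence, if all sizes are at least $x_0\ge0$ at $u_0$, then at later times
\begin{equation}\label{support}
x^a\ge x_0^a+\kappa(u-u_0).
\end{equation}

For the data of Result 3 we choose $u_0=x_0^a/\kappa$, so that all sizes are at least $\ell(u)=(\kappa u)^{1/a}$. The loss rate $x^{-a}$ is then bounded. By Eq.~(\ref{diff}), the gain term $\frac m2g*g$ is a globally Lipschitz function of $c$ in total variation. We integrate the transport and the loss along characteristics, and Picard iteration gives a unique global nonnegative solution (see Ref.~\cite{als} for a similar construction). Since $0<m\le N(u_0)x_0^{-a}$, both clocks run to infinity together. Testing with bounded concave approximations of $x$ and using Gronwall's inequality shows that $L$ stays locally bounded.

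Put $p=c/N$ and $\rho=\la p,x^{-a}\ra=m/N$. Then $d\ln N/du=-\rho/2$ and
\begin{equation}\label{norm}
\frac{d}{du}\la p,f\ra=\alpha\la p,x^{1-a}f'\ra+\frac\rho2\big\{\E f(Y+Y')-2\E f(Y)+\la p,f\ra\big\}.
\end{equation}
If sizes are measured in units of $\ell(u)$ and time by $\sigma=\kappa^{-1}\ln u$, the same equation holds on $[1,\infty)$ with its first term replaced by
\begin{equation}\label{resc}
\la p,Vf'\ra,\qquad V(x)=-\alpha x(1-x^{-a}).
\end{equation}

Because $x^{-a}$ decreases, $g$ is stochastically smaller than $p$, and in particular $\E Y\le s$. Therefore $d\ln L/du=\alpha\rho\,\E Y/s\le\alpha\rho$, so $LN^{2\alpha}$ does not increase. For $0<r<1$ we have
\begin{equation}\label{pm}
(x+y)^r\ge2^{r-1}(x^r+y^r),
\end{equation}
with equality only at $x=y$. Thus $dM_r/du\ge m(\alpha r+2^{r-1}-1)\E Y^r$, and $M_{q_\infty}$ does not decrease. Since $M_{q_\infty}\le Ns^{q_\infty}$, these two facts give Eq.~(\ref{window}).

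\section{Runaway Growth}

Let $\nu=\lambda/2>0$. Condensation alone would now carry a large particle to infinity in a short time. We must show that collisions cannot prevent this.

Suppose that Result 1 fails. Then $M_{\nu+\epsilon}$ is integrable on some interval $[u_1,u_2]$ for some $0<\epsilon\le\min(\nu,1)$. By weak continuity the measures $g$ are tight on this interval, so there is a $\Lambda$ with $g((\Lambda,\infty))\le\alpha\epsilon$ throughout. Let $u_3$ be the midpoint, fix $u_0\in[u_1,u_3]$, and put $\delta=\min\{\Lambda^{-\nu},\alpha\nu(u_2-u_3)\}$. For $u\ge u_0$ we use the test function
\begin{equation}
f(x,u)=x^\epsilon\,\zeta\big(x^{-\nu}+\alpha\nu(u-u_0)\big),
\end{equation}
where $\zeta$ is $C^1$, nonincreasing, positive on $[0,\delta)$ and zero beyond. It is admissible because $M_{\nu+\epsilon}$ is integrable.

This function is nondecreasing in $x$ and vanishes for $x\le\Lambda$. Hence
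\begin{equation}
f(x)+f(y)-f(x+y)\le\min\{f(x),f(y)\}\le f(x)\mathbf 1_{y>\Lambda}.
\end{equation}
It also satisfies $\partial_uf+\alpha x^{1+\nu}\partial_xf=\alpha\epsilon x^\nu f$. Equation (\ref{weak}) then gives
\begin{equation}
\frac{d}{du}\la c,f\ra\ge\Big(\alpha\epsilon-\frac{\alpha\epsilon}2\Big)\la c,x^\nu f\ra\ge0 .
\end{equation}
But $f$ vanishes identically at $u_2$, so $\la c,f\ra=0$ at $u_0$. All sizes are therefore at most $\delta^{-1/\nu}$ throughout $[u_1,u_3]$.

Let $x_*>0$ be the least upper bound of the sizes on $[u_1,u_3]$. Take a test function $f\ge0$ that vanishes exactly on $(0,x_*]$. Equation (\ref{weak}) reduces to $\E f(Y+Y')=0$, so all sizes are at most $x_*/2$. This contradiction proves Result 1.

\section{Scaling Solution}

From now on $\lambda=-2a<0$.

\subsection{The eigenvalue problem}

Consider a scaling solution and define $q$ by $\beta=(1+q)z$. Then $N\propto t^{-qz}$ and $m\propto t^{-(q+a)z}$. The equation $dN/dt=-m^2$ gives $q>0$ and $z=1/(q+2a)$.

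Consequently $u=\int_0^t2m\,dt\propto t^{az}$, and $p$ is stationary in the variables of Eq.~(\ref{resc}). It is supported on $[1,\infty)$, by Eq.~(\ref{support}) with $x_0=0$ and $u_0\downarrow0$. Since $N\propto e^{-\alpha q\sigma}$, we have $\rho=2\alpha q$. Thus $\alpha q\le1/2$ and $p=2\alpha q\,x^ag$. The stationary equation reads
\begin{equation}\label{stat}
\la g,\mathcal Lf\ra=\tfrac12\la g*g,f\ra,\qquad \mathcal Lf=f+\alpha(x^a-1)xf'-\alpha qx^af,
\end{equation}
and it holds whenever $|f|+x|f'|=O(x)$. The choice $f=x$ gives
\begin{equation}\label{mass}
(1-q)s=\la p,x^{1-a}\ra=2\alpha q\,\E Y,
\end{equation}
so $q<1$.

The operator $\mathcal L$ can be inverted explicitly. For $w\ge0$ put
\begin{equation}
\eta=e^{\kappa w}-1,\qquad H=(1+\eta x^a)^{1/a},\qquad X=xe^{\alpha w}/H,
\end{equation}
and define
\begin{equation}
\cP_qf(x)=\int_0^\infty e^{-w}H^qf(X)\,dw .
\end{equation}
One checks that $\partial_w\ln H=\alpha X^a$ and $\partial_w\ln X=\alpha(1-X^a)$. So $X$ is the flow of the first-order part of $1-\mathcal L$, and $H^q$ is the integrating factor of its zeroth-order part. For $x\ge1$ we have
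\begin{equation}\label{HX}
e^{\alpha w}\le H\le xe^{\alpha w},\qquad 1\le X\le\min\{x,(1-e^{-\kappa w})^{-1/a}\}.
\end{equation}
Integration along the flow gives $\mathcal L\cP_qf=\cP_q\mathcal Lf=f$ for $C^1$ functions $f$ when $\alpha q<1$. Both $H$ and $X$ increase with $x$, with logarithmic derivatives at most one. Hence, if $f$ and $xf'$ are bounded, $\cP_qf$ is an admissible test function in Eq.~(\ref{stat}). We obtain the identity between measures
\begin{equation}\label{fix}
\la g,f\ra=\tfrac12\la g*g,\cP_qf\ra .
\end{equation}

Conversely, let a probability measure $g$ on $[1,\infty)$ with finite moments solve Eq.~(\ref{fix}) for some $0<q\le1/(2\alpha)$. Applying it to $\mathcal Lf$ gives Eq.~(\ref{stat}), and $f=1$ shows that $p=2\alpha q\,x^ag$ is normalized. We dilate $p$ by $\ell(u)$ and multiply it by $Au^{-q/a}$ with any $A>0$. This solves Eq.~(\ref{weak}) with $t\propto u^{2+q/a}$, so it is a scaling solution. Changing $A$ amounts to the symmetry in Result 2. It therefore remains to show that Eq.~(\ref{fix}) determines exactly one pair $(q,g)$.

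\subsection{Existence}

Let $g$ be a probability measure on $[1,\infty)$ with finite moments. The quantity $\frac12\la g*g,\cP_q1\ra$ is continuous and strictly increasing in $q$. It equals $1/2$ at $q=0$, and by Eq.~(\ref{HX}) it is finite and at least $1$ at $q=1/(2\alpha)$. Let $q(g)$ be the value at which it equals $1$. The right side of Eq.~(\ref{fix}) with $q=q(g)$ defines a new probability measure $\mathcal Tg$ on $[1,\infty)$.

For each integer $n\ge1/\alpha$ choose $w_n>0$ with $2^nw_ne^{\alpha nw_n}\le1$, and put $C_n=(1-e^{-\kappa w_n})^{-n/a}$. For $w\ge w_n$ we have $X^n\le C_n$. For $w<w_n$ we have $H^qX^n\le x^ne^{\alpha nw_n}$, because $n\ge q$ and $H\ge1$. Since $\la g*g,x^n\ra\le2^n\la g,x^n\ra$, it follows that
\begin{equation}
\la\mathcal Tg,x^n\ra\le C_n+\tfrac12\la g,x^n\ra .
\end{equation}
Thus $\mathcal T$ preserves the nonempty, convex, weakly compact set defined by
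\begin{equation}\label{mom}
\la g,x^n\ra\le2C_n\quad\text{for all integers } n\ge1/\alpha .
\end{equation}
On this set, weak convergence implies convergence of the integrals of continuous functions of polynomial growth. Hence $q(g)$ and $\mathcal T$ are continuous, and the Schauder--Tychonoff theorem gives a fixed point.

For $x>1$ the flow $X$ decreases smoothly from $x$ to $1$. Every fixed point therefore has a density and gives positive weight to each neighborhood of $1$.

\subsection{Uniqueness}

Let $(q_1,g_1)$ and $(q_2,g_2)$ come from two scaling solutions, with $q_1\le q_2<1$, and write $q=q_1$. Since $H\ge1$, we have $\cP_{q_2}f\ge\cP_qf$ for $f\ge0$. We first show that $g_2$ dominates $g_1$, in a sense that depends on $a$.

\emph{The case $a\le1$.} We adapt Krasnosel'skii's argument for eigenvectors of monotone operators \cite{kras}. Let $\mathcal C$ be the cone of nonnegative, nondecreasing, concave functions on $(0,\infty)$. On $[1,\infty)$ each of them is a positive mixture of the functions $f_k=\min(x,k)$, $1\le k\le\infty$.

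The functions $H$ and $x/H=(x^{-a}+\eta)^{-1/a}$ are concave and increasing in $x$. So are $H^q$ and the geometric mean $xH^{q-1}=x^q(x/H)^{1-q}$. Since
\begin{equation}
H^qf_k(X)=\min\{e^{\alpha w}xH^{q-1},\,kH^q\},
\end{equation}
both $\cP_q1$ and $\cP_qf_k$ belong to $\mathcal C$. Moreover $\cP_qf_k(x)/x$ is strictly decreasing, because $q<1$. Hence $\cP_qf_k$ is strictly subadditive.

Let $\Theta\ge1$ be the maximum of $\la g_1,f_k\ra/\la g_2,f_k\ra$ over $1\le k\le\infty$. Then $\Theta g_2-g_1$ is nonnegative on $\mathcal C$. Take a maximizing $k$ and put $F=\cP_qf_k$. Then $\widetilde F-\widetilde F(0)\in\mathcal C$, and $\widetilde F(0)>0$ by strict subadditivity. Equations (\ref{fix}) and (\ref{diff}) give
\begin{align}
0=\la\Theta g_2-g_1,f_k\ra&\ge\tfrac12\la\Theta\,g_2*g_2-g_1*g_1,F\ra\nonumber\\
&=\la\Theta g_2-g_1,\widetilde F\ra\ge(\Theta-1)\widetilde F(0).
\end{align}
Thus $\Theta=1$, and $g_2$ dominates $g_1$ on $\mathcal C$.

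\emph{The case $a\ge1$.} Here we use a weighted $L^1$ estimate on tails, an idea that Lauren\c{c}ot applied at $\alpha=0$ \cite{laurencot}. Let $\psi=x^q-1$, $y=x^a\ge1$ and $\gamma=q/a<1$. Then $H^q\psi(X)=(y+y\eta)^\gamma-(1+y\eta)^\gamma$. Its derivative in $y$ is
\begin{equation}
\gamma(1+\eta)(y+y\eta)^{\gamma-1}-\gamma\eta(1+y\eta)^{\gamma-1}\le\gamma(y+y\eta)^{\gamma-1}\le\gamma y^{\gamma-1}.
\end{equation}
Hence $(\cP_q\psi)'\le\psi'$ on $[1,\infty)$.

Put $D(x)=(g_1-g_2)((x,\infty))$, $f(x)=\int_1^x\psi'\mathbf 1_{D>0}$ and $F=\cP_qf$. The operator $\cP_q$ preserves nonnegative nondecreasing functions. Applying this to $f$ and to $\psi-f$ gives $0\le F'\le\psi'$, and so $0\le\widetilde F'(x)\le\psi'(x+1)$. By Eqs.~(\ref{fix}) and (\ref{diff}),
\begin{equation}
\int_1^\infty D_+\psi'\,dx=\la g_1-g_2,f\ra\le\la g_1-g_2,\widetilde F\ra\le\int_1^\infty D_+(x)\psi'(x+1)\,dx .
\end{equation}
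These integrals are finite and $\psi'$ is strictly decreasing, so $D_+=0$. Thus $g_2$ dominates $g_1$ on nondecreasing functions.

In both cases the domination is preserved by convolution and applies to $\cP_{q_1}1$. Therefore
\begin{equation}
2=\la g_1*g_1,\cP_{q_1}1\ra\le\la g_2*g_2,\cP_{q_1}1\ra\le\la g_2*g_2,\cP_{q_2}1\ra=2 .
\end{equation}
The last inequality is strict unless $q_1=q_2$. So the exponents agree, the two solutions may be exchanged, and $g_1=g_2$.

\subsection{The exponent $q$}

Since $p$ is not a point mass, $\E Y<s$, and Eq.~(\ref{mass}) gives $q>1/(1+2\alpha)$. The choice $f=x^q$ in Eq.~(\ref{stat}) gives the conservation law
\begin{equation}\label{cons}
\tfrac12\E(Y+Y')^q=(1-\alpha q)\E Y^q .
\end{equation}
Together with Eq.~(\ref{pm}) it yields $1-\alpha q>2^{q-1}$, that is, $q<q_\infty$. As $a\to\infty$ we may keep every $w_n$ fixed, and then $C_n\to1$. By Eq.~(\ref{mom}), $g$ tends to a point mass at $1$ with bounded moments. Equation (\ref{cons}) then gives $q\to q_\infty$.

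For the remaining bound we introduce the Laplace transforms
\begin{equation}\label{lap}
P(k)=\la p,e^{-kx}\ra,\qquad G(k)=\la p,x^{-a}e^{-kx}\ra=\frac1{\Gamma(a)}\int_k^\infty(r-k)^{a-1}P(r)\,dr .
\end{equation}
We also write $\hat g=G/\rho$, $B=1-P$ and $b=1-\hat g$. For any $p$ we have $0\le b\le B$, because $g$ is stochastically smaller than $p$. With $f=e^{-kx}$, Eq.~(\ref{stat}) becomes
\begin{equation}\label{shape1}
q(B-b^2)=k\la p,x(1-x^{-a})e^{-kx}\ra=k|P'|-k|G'| .
\end{equation}
By Eq.~(\ref{mass}), the increasing function $1-x^{-a}$ has mean $q$ under the probability measure $xp/s$. Since $e^{-kx}$ decreases, Chebyshev's correlation inequality gives
\begin{equation}\label{shape2}
B-b^2\le k|P'| .
\end{equation}

In particular $BP\le kB'$, so $B/(kP)$ is nondecreasing. It starts from $s$, and hence $P\le1/(1+sk)$, which is the transform of the exponential law with mean $s$. For $a<1$ we use Eq.~(\ref{lap}) at $k=0$ and the formula
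\begin{equation}\label{bern}
\la p,x^{1-a}\ra=\frac{1-a}{\Gamma(a)}\int_0^\infty B(k)\,k^{a-2}\,dk .
\end{equation}
Comparison with the exponential law gives $\rho\le\Gamma(1-a)s^{-a}$ and $\la p,x^{1-a}\ra\ge\Gamma(2-a)s^{1-a}$. Thus $\E Y\ge(1-a)s$, and Eq.~(\ref{mass}) gives $q\le1/(1+2\alpha+\alpha\lambda)$. This completes the proof of Result 2.

\section{Scaling Description}

We now take $\alpha\ge4$ and the data of Result 3. Let $p_*$ be the stationary distribution of Sec.~V, with mean $s_*$ and transform $P_*$. We shall show that $p$, measured in units of $\ell(u)$, converges weakly to $p_*$ and that its mean converges to $s_*$. We shall also show that, in the original units,
\begin{equation}\label{rate}
\rho(u)=\frac{2q}{au}\big[1+O(u^{-\vartheta})\big]\quad\text{for some }\vartheta>0 .
\end{equation}

\subsection{The range $-2\le\lambda<0$}

Here $a\le1$. Equation (\ref{norm}) with $f=e^{-kx}$ reads
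\begin{equation}
\partial_uP=\mathcal F[P]\equiv\alpha kG'-G+\frac{G^2}{2\rho}+\frac\rho2P .
\end{equation}
Comparison principles for such transforms are known for coagulation-fragmentation equations with solvable kernels \cite{tv}. The operator $\mathcal F$ contains nonlocal terms of the wrong sign for such a principle, but we can bound them by the gap between two barriers.

The barriers are the scaling solution at different ages $T$, namely $P^T(k)=P_*(\ell(T)k)$. They satisfy
\begin{equation}
\mathcal F[P^T]=\partial_TP^T=-\Omega,\qquad \Omega=\frac{k|\partial_kP^T|}{aT}>0,\qquad \rho^T=\frac{2q}{aT}.
\end{equation}
After rescaling, Eqs.~(\ref{shape1}) and (\ref{shape2}) show that every barrier obeys
\begin{align}
\rho(B-b^2)+k|G'|&=\frac1{aT}\Big[\Big(2q-\frac q\alpha\Big)(B-b^2)+\frac{k|P'|}\alpha\Big]\nonumber\\
&\le\omega_0\Omega,\qquad\omega_0=2q+\frac{1-q}\alpha .\label{key}
\end{align}
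Since $q\le1/(2\alpha)$, we have $\omega_0<2/\alpha\le1/2$. Fix $\omega\in(\omega_0,1/2)$ and define two ages by
\begin{equation}
\frac{dT_+}{du}=1+\omega(h-1),\qquad\frac{dT_-}{du}=1-\omega\Big(1-\frac1h\Big),\qquad h=\frac{T_+}{T_-}.
\end{equation}
We choose their positive initial values so that $\ell(T_+)>s(u_0)$ and $s_*\ell(T_-)<x_0$. Then $T_-<u<T_+$ at all times, and
\begin{equation}\label{hdecay}
\frac{dh}{du}=-(1-2\omega)\frac{h-1}{T_-},\qquad\text{so}\quad 0<h-1\le Cu^{-(1-2\omega)} .
\end{equation}
We claim that for all $u\ge u_0$ and $k>0$,
\begin{equation}\label{sand}
P^{T_+}(k)<P(k,u)<P^{T_-}(k),\qquad s_*\ell(T_-)<s<s_*\ell(T_+).
\end{equation}

At $u_0$ this follows from $e^{-ks}\le P\le e^{-kx_0}$ and $e^{-ks_*}\le P_*\le e^{-k}$. On a bounded time interval, the inequalities for $P$ also hold for all sufficiently large $k$. Indeed, the three supports begin exactly at $\ell(T_+)>\ell(u)>\ell(T_-)$, and the particles that have never collided keep a uniformly positive weight near $\ell(u)$. Finally, $B/k$ extends continuously to $k=0$ with the value $s$, by Dini's theorem. So if the claim fails, there is a first time at which the solution touches a barrier, either at some $k>0$ or through equality of the means.

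At that time, call the touching pair $P_1\ge P_2$ and put $D=P_1-P_2$. We mark the quantities of the barrier by a circle, and write $\Delta G=G_1-G_2$ and $\Delta\rho=\rho_1-\rho_2\ge0$. Let $\epsilon=h-1$ if the barrier is $P^{T_+}$, and $\epsilon=1-1/h$ if it is $P^{T_-}$. The weak form of Eq.~(\ref{sand}) still holds, so the inverse functions of $P_1$ and $P_2$ satisfy
\begin{equation}\label{inv}
0\le r_1(\pi)^a-r_2(\pi)^a\le\epsilon\,r_\circ(\pi)^a\qquad(0<\pi<1).
\end{equation}
Integrating over $\pi$ gives $\Delta\rho\le\epsilon\rho_\circ$.

Suppose first that $D(k)=0$ for some $k>0$, so that $D'(k)=0$ as well. Integrating Eq.~(\ref{inv}) over $\pi<P(k)$ gives
\begin{equation}\label{Ibound}
I\equiv\frac1{\Gamma(a)}\int_k^\infty r^{a-1}D(r)\,dr\le\frac\epsilon{\Gamma(1+a)}\int_k^\infty r^a|P_\circ'(r)|\,dr\le\epsilon\big(G_\circ+k|G_\circ'|\big).
\end{equation}
The last step uses $\int_y^\infty r^ae^{-r}dr\le\Gamma(1+a)(1+y)e^{-y}$, which holds because a gamma law of shape $1+a\le2$ is stochastically smaller than one of shape $2$. Integration by parts in Eq.~(\ref{lap}) gives
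\begin{equation}
\Delta G'(k)=\frac{1-a}{\Gamma(a)}\int_k^\infty(r-k)^{a-2}D(r)\,dr\ge0 ,
\end{equation}
where both sides vanish if $a=1$. Since $(r-k)^{a-1}-r^{a-1}\le(1-a)k(r-k)^{a-2}$, we obtain $\Delta G\le I+k\Delta G'$. With $\bar b=(b_1+b_2)/2\le1\le\alpha$, it follows that at the point $k$
\begin{align}
\mathcal F[P_1]-\mathcal F[P_2]&=\alpha k\Delta G'-\bar b\,\Delta G-\tfrac12(\hat g_1\hat g_2-P)\Delta\rho\nonumber\\
&\ge-\bar bI-\tfrac12(\hat g_1\hat g_2-P)_+\Delta\rho\nonumber\\
&\ge-\epsilon\rho_\circ\big[\bar b\hat g_\circ+\tfrac12(\hat g_1\hat g_2-P)_+\big]-\epsilon k|G_\circ'| .
\end{align}
If $\hat g_1\hat g_2\ge P$, the square bracket equals $(B-b_\circ^2)/2$. Otherwise it is at most $B(1-b_\circ)\le B-b_\circ^2$. By Eq.~(\ref{key}), the whole expression is therefore at least $-\epsilon\omega_0\Omega$. The barrier ages faster or slower than the clock by $\omega\epsilon$, and in both cases this adds $\omega\epsilon\Omega$ to $\partial_uD$. Hence
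\begin{equation}
\partial_uD(k)\ge(\omega-\omega_0)\epsilon\Omega>0,
\end{equation}
which is impossible at a first contact.

Suppose instead that the means touch. By Eq.~(\ref{norm}), $ds/du=\alpha\la p,x^{1-a}\ra+\rho s/2$. Equation (\ref{bern}) gives $\la p_1,x^{1-a}\ra\le\la p_2,x^{1-a}\ra$, and for $a=1$ this is trivial. Using $\Delta\rho\le\epsilon\rho_\circ$ and $q<\omega$, we find
\begin{equation}
\frac{d}{du}(s_2-s_1)\ge\omega\epsilon\frac s{aT}-\frac{\epsilon\rho_\circ s}2=(\omega-q)\frac{\epsilon s}{aT}>0 .
\end{equation}
This is again impossible, so Eq.~(\ref{sand}) holds.

By Eq.~(\ref{hdecay}), $T_\pm/u=1+O(u^{-(1-2\omega)})$. The rescaled transform and mean therefore converge. Equation (\ref{rate}) follows from $\rho^{T_+}\le\rho\le\rho^{T_-}$.

\subsection{The range $\lambda\le-2$}

Here $a\ge1$, and we work in the variables of Eq.~(\ref{resc}). We use the $L^1$ distance between tails, of the kind introduced for coagulation equations by Fournier and Lauren\c{c}ot \cite{fl06}. Write $R=x^{-a}$, so that $R\le1$ and $\rho\le1$. The mean obeys $ds/d\sigma\le-\alpha(s-1)+s/2$. Hence $s_*\le8/7$, and $s\le6/5$ for all large $\sigma$.

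Put $p_1=p$, $p_2=p_*$, $D(x)=(p_1-p_2)((x,\infty))$ and $f(x)=\int_1^x\mathrm{sgn}\,D$. The flow of $V$ maps $[1,\infty)$ onto itself, and along it $D$ changes only through the collision terms of Eq.~(\ref{norm}). Integrating $|D|$ and using Eq.~(\ref{diff}), we obtain for almost every $\sigma$
\begin{equation}\label{l1}
\frac{d}{d\sigma}\int|D|=\int V'|D|+\frac{\rho_1}2\int|D|+\int D\,(R\chi)' .
\end{equation}
The integrals run over $[1,\infty)$, and $\chi=\widetilde f-f+\frac12\la p_2,f\ra$.

Since $|\widetilde f'|\le1$ and $f'=\mathrm{sgn}\,D$, we have $D\chi'\le0$. Since $f$ is $1$-Lipschitz and $f(1)=0$,
\begin{equation}
|\chi|\le\tfrac12\E(Y_1+Y_2)+\tfrac12\E(Y_1+Y_2-1)+\tfrac12(s_*-1)\le\tfrac65+\tfrac7{10}+\tfrac1{10}=2 .
\end{equation}
Also $|R'|\le aR$ and $V'=-\alpha(1-R)-a\alpha R$. Equation (\ref{l1}) therefore gives
\begin{equation}
\frac{d}{d\sigma}\int|D|\le\int\big[\tfrac12-\alpha(1-R)-a(\alpha-2)R\big]|D|\le-\big(\alpha-\tfrac52\big)\int|D| .
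\end{equation}
Thus $\int|D|$ decays as a power of $u$. This gives the convergence of $p$ and of its mean. It also gives Eq.~(\ref{rate}), because $|\rho_1-\rho_2|\le a\int|D|$.

\subsection{Return to physical time}

The error in Eq.~(\ref{rate}) is integrable, so $d\ln N/du=-\rho/2$ gives $Nu^{q/a}\to A$ for some $0<A<\infty$. Next, $dt/du=1/(2N\rho)$ shows that $t(u)$ is asymptotic to the physical time of the scaling solution with this amplitude $A$. Weak convergence of the rescaled $p$, together with convergence of its mean, now gives Eq.~(\ref{conv}). This completes the proof of Result 3. In particular,
\begin{equation}
N\sim t^{-q/(q-\lambda)},\qquad s\sim t^{1/(q-\lambda)},\qquad M_q\to\text{const}>0 .
\end{equation}

\section{Discussion and Summary}

The constant kernel solved in Ref.~\cite{hh08} separates two very different regimes. For $\lambda>0$, the runaway that Ref.~\cite{hh09} asked about begins at once, however weak the condensation. In particular, for $0<\lambda<2$ no solution has a bounded mass on any time interval. This agrees with the scaling criterion of Cueille and Sire \cite{cs}, since the growth velocity is superlinear, and it resembles the instantaneous gelation of superlinear kernels \cite{cdc}. Result 1 does not exclude solutions whose higher moments are infinite.

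For $\lambda<0$, the relation $\beta=(1+q)z$ with $1+q<2$ survives, but three other features of the constant kernel do not. First, $q$ depends on $\lambda$ as well as on $\alpha$, so the self-similarity is of the second kind \cite{barenblatt}. The dependence is confined to a narrow window: for $\alpha=1$, Eq.~(\ref{exps}) gives $1/3<q<0.359$ for every $\lambda<0$. Second, condensation now changes the decay exponent of the particle number, while $z$ stays below $1/|\lambda|$ however large $\alpha$ is. Third, the scaling function is not exponential. It vanishes below a threshold set by the particles that have never collided, as Cueille and Sire found for prescribed growth laws \cite{cs}.

In summary, we have proved existence and uniqueness of the scaling solution, with bounds on its exponents that are sharp in both limits of $\lambda$, for all $\lambda<0$ and $\alpha>0$. We have proved that it is attracting for all $\lambda<0$ when $\alpha\ge4$. The number $4$ comes from our estimates. For $0<\alpha<4$ we have only the two-sided bound (\ref{window}) for general solutions, and convergence in that range remains open.

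\end{document}
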